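\documentclass[nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Chirality distributions inside baryons in ${\rm QCD_2}$ at any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How a baryon shares its chirality among its constituents is a nonperturbative question. In QCD$_2$ it has been treated analytically at a large number of colors $N$ or with valence quarks only. We study the gauge-invariant quark and antiquark distributions for one light flavor and every $N\ge2$. A hidden conserved charge that carries two units of baryon number implies $\bar q(x)\le(1-x)^{4N-2}q(x)$ at all $x$. The chirality distribution $q-\bar q$ is therefore nonnegative, and its value at $x\to0$ lies between two explicit bounds of order $N^2$. Near $x=1$ we find $q\simeq C_N(1-x)^{N-2}$ and $\bar q\simeq\bar C_N(1-x)^{5N-4}$, with both coefficients in closed form. The hidden charge raises the antiquark exponent above the value $N+2$ given by spectator counting.
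\end{abstract}

\maketitle

\section{Introduction}

Deep inelastic scattering measures how the axial charge of a hadron is distributed in the momentum fraction $x$. Perturbation theory describes the evolution of this distribution, but its shape is set by the structure of the bound state. QCD in $(1+1)$ dimensions is a useful place to study this shape. It confines, and for one light flavor its baryon is the soliton of an integrable theory, the sine-Gordon model \cite{Baluni,Steinhardt}.

Florio, Frenklakh and Kharzeev \cite{FFK} used this description at large $N$. From the classical kink they obtained the chirality profile $N/\cosh(Nx)$. They concluded that the chirality of a baryon sits at $x\lesssim1/N$, while that of a meson vanishes at small $x$, and they left the $1/N$ corrections open.

Other work has used truncations or numerical methods. For massless quarks a constant valence wave function gives $q(x)=N(N-1)(1-x)^{N-2}$ and no antiquarks \cite{HBP}. A recent Faddeev treatment recovers this form for $N=3$ \cite{ZZ}. The sea has been studied in discretized light-cone quantization \cite{HBP,Burkardt89} and variationally at large $N$ \cite{JKR}. Tensor networks now give quasi-distributions of the $N=3$ baryon at intermediate quark mass \cite{TN}.

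Here we keep $N$ finite, include all Fock components and take the chiral limit. We obtain three results for the baryon, valid for every $N\ge2$. First,
\beq\label{R1}
\bar q(x)\le(1-x)^{4N-2}\,q(x),\qquad 0<x<1 .
\eeq
Second, the chirality distribution $\Delta q=q-\bar q$ obeys
\beq\label{R2}
\frac{N^2(N-1)}{2N-1}\le\Delta q(0)\le\frac{2N}{\pi}\cot\frac{\pi}{4N-2}.
\eeq
Third, as $x\to1$,
\beq\label{R3}
q(x)\simeq C_N(1-x)^{N-2},\qquad \bar q(x)\simeq\bar C_N(1-x)^{5N-4},
\eeq
with $C_N$ and $\bar C_N$ given in eqs.~(\ref{CN}) and (\ref{CbarN}). The first two results establish the small-$x$ concentration proposed in \cite{FFK} with no expansion in $1/N$. The third reaches a region where the classical kink does not apply.

Section \ref{sec:prelim} defines the distributions and collects the known results that we need. The new results are derived and checked in section \ref{sec:results}. Section \ref{sec:disc} discusses their meaning and their limits, and the appendix evaluates the normalization constants.

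\section{Chirality, partons, and the sine-Gordon model}\label{sec:prelim}

\subsection{Motivation}

We use light-cone coordinates $z=(x^0-x^1)/2$ and $\bar z=(x^0+x^1)/2$. For a particle of mass $M$ and rapidity $\theta$, the conjugate momenta are $P=Me^{\theta}$ and $\bar P=Me^{-\theta}$. States are normalized by $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. In light-cone gauge the Wilson line along $z$ is trivial, and the quark distribution of a hadron $H$ is
\beq\label{def}
q(x)=\int\frac{dz}{2\pi}\,e^{-ixPz}\,\langle H|\psi_c^\dagger(z)\psi_c(0)|H\rangle .
\eeq
Here $\psi_c$ is the right-moving quark field, summed over color. Exchanging $\psi$ and $\psi^\dagger$ gives $\bar q(x)$.

The light-cone component of the axial current is $\psi^\dagger_c\psi_c$, so the distribution of chirality is $\Delta q=q-\bar q$. In the baryon,
\beq\label{sumrules}
\int_0^1\Delta q\,dx=N,\qquad\int_0^1x\,(q+\bar q)\,dx=1 .
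\eeq
The function $N/\cosh(Nx)$ of \cite{FFK} is the Fourier transform of the local axial current. It is thus an elastic form factor at momentum transfer $xP$, and at large $N$ its integral is $\pi/2$ rather than $N$. It identifies the scale $x\sim1/N$, but the parton content requires the bilocal operator in (\ref{def}).

\subsection{QCD$_2$ near the chiral limit}

For quark mass $m$ much smaller than the gauge coupling $g$, the light hadrons are described at any $N$ by \cite{Steinhardt,Anand}
\beq
\mathcal A=\int d^2x\Big[\frac{(\partial\varphi)^2}{16\pi}-2\mu\cos\beta\varphi\Big],\qquad
\beta^2=\frac1{2N},\qquad \xi\equiv\frac{\beta^2}{1-\beta^2}=\frac1{2N-1}.
\eeq
The baryon $B$ is the soliton, of mass $M$. The mesons are the breathers, of masses $2M\sin(n\pi\xi/2)$. The resulting spectrum has been confirmed numerically for $N=3$ \cite{Anand,TN}. Throughout, $m/g\to0$ is taken first, at fixed $x$.

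On a light front the quark field is a $U(1)$ vertex operator times an $SU(N)_1$ primary of weight $(N-1)/2N$. The gauge interaction involves only the color currents, and in the states that stay light the $SU(N)_1$ factor is in its vacuum \cite{Anand}. Between light states that factor can be replaced by its vacuum correlator. With $V_\pm=e^{\pm i\beta\varphi}$ and $z\to z-i0$, this gives
\beq\label{bos}
\psi_c^\dagger(z)\psi_c(0)\;\to\;\frac{N}{2\pi iz}\,\lim_{\tau\to0}\,(2iz\tau)^{1/N}\,V_+(z,\bar z)V_-(0),\qquad\tau=2i\bar z .
\eeq
The limit produces the normal-ordered product. Its first two Taylor coefficients are the current and the stress tensor, which yield (\ref{sumrules}). Charge conjugation exchanges $V_+\leftrightarrow V_-$ and $B\leftrightarrow\bar B$.

\subsection{Exact results in the sine-Gordon model}\label{sec:sg}

We need the fields $\cO^n_j$ that create baryon number $n$. They are the fields $\cO^n_{a}$ of Lukyanov and Zamolodchikov \cite{LZ01} with $a=j\beta$. Their right and left conformal weights are
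\beq
h=\frac{(j+nN/2)^2}{2N},\qquad \bar h=\frac{(j-nN/2)^2}{2N},
\eeq
and they are normalized by $\langle\cO^\dagger\cO\rangle\to(2iz)^{-2h}\tau^{-2\bar h}$ at short distances. In particular $V_\pm=\cO^0_{\pm1}$. We write $\cG_j=\langle\cO^0_j\rangle=\cG_{-j}$.

The field $\cJ=\cO^2_N$, of weights $(2N,0)$, is a component of one of the conserved currents found by Bernard and LeClair \cite{BL,LZ01}. Its charge is
\beq
Q=\oint\frac{dw}{2\pi i}\,\cJ,\qquad w=2iz .
\eeq
This charge commutes with the momentum and annihilates the vacuum. On single particles it acts, up to a phase, as
\beq\label{Qaction}
Q|\bar B(\theta)\rangle=\lambda(P)\,|B(\theta)\rangle,\qquad\lambda(P)\propto P^{2N-1},
\eeq
and it annihilates baryons and mesons. On a state with several particles it is the sum of these one-particle operators, each multiplied by a phase \cite{BL,LZ01}.

The form factors of $\cO^n_j$, $n\ge0$, are known \cite{Luk,LZ01}. Take incoming particles with rapidities $\theta_i$. Let those with $i\in I$ be baryons and the others antibaryons. Up to an overall phase,
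\beq\label{FF}
F^n_j=\sqrt{Z_n(j)}\;c^{|I|}\prod_ie^{j\theta_i}\prod_{i<l}G(\theta_i-\theta_l)
\prod_{k\in I}\oint d\gamma_k\,e^{-2j\gamma_k+(\theta_k-\gamma_k)/\xi}\prod_iW(\theta_i-\gamma_k)\prod_{\substack{k<l\\k,l\in I}}\bar G(\gamma_k-\gamma_l).
\eeq
Here $c$ depends only on $N$, and $Z_n(j)$ is given in the appendix. The minimal form factor is $G(u-i\pi)=\mathcal C_1\hat G(u)$, where $\mathcal C_1$ is a constant and
\beq\label{Ghat}
\hat G(u)=\cosh\frac u2\,\exp\int_0^\infty\frac{dt}t\,\sin^2\frac{ut}{\pi}\,f(t),\qquad
f(t)=\frac{\sinh(1-\xi)t}{\sinh2t\,\cosh t\,\sinh\xi t}.
\eeq
The other two functions are
\beq\label{WG}
W(\theta)=\frac1{G(\theta+\frac{i\pi}2)G(\theta-\frac{i\pi}2)},\qquad
\bar G(\theta)=\frac1{W(\theta+\frac{i\pi}2)W(\theta-\frac{i\pi}2)} .
\eeq
Outgoing particles are obtained by crossing, and mesons by taking residues.

At general coupling each $\gamma_k$ runs over the difference of two open contours. They carry weights $e^{\pm i\pi/2\beta^2}$ and opposite arguments in the factor $W(\theta_k-\gamma_k)$. For $\beta^2=1/2N$ the two weights coincide, and
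\beq
W(\theta)\propto\prod_{l=1}^N\big[\cosh\theta-\cos\big((l-\tfrac12)\pi\xi\big)\big]^{-1}
\eeq
is even. The difference is then a closed contour around the $2N$ poles of $W(\theta_k-\gamma_k)$, as written in (\ref{FF}).

The elastic form factors of $V_\mp$ are \cite{Luk}
\beq\label{el}
\frac{|\langle B(\theta-u)|V_\mp|B(\theta)\rangle|}{\cG_1}=\frac4\xi\cot\frac{\pi\xi}2\;\hat G(u)\,\frac{\sinh(u/2)}{\sinh(u/\xi)}\,e^{\pm u/2\xi}.
\eeq
Since $f(t)\simeq(N-1)/t$ at small $t$, we have $\hat G(u)\simeq\kappa\,e^{Nu/2}$ at large $u$, with
\beq\label{kappa}
\ln 2\kappa=\frac12\int_0^\infty\frac{dt}t\Big[f(t)-\frac{N-1}t\Big].
\eeq

\section{Chirality of the baryon at finite $N$: exact results}\label{sec:results}

\subsection{Antiquarks are bounded by quarks}

We insert a complete set of states $X$ in (\ref{bos}) and use
\beq\label{FT}
\Gamma(s)\,(iz)^{-s}=\int_0^\infty dp\,p^{s-1}e^{-ipz}
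\eeq
with $s=1-1/N$. The result is
\beq\label{spec}
q(x)=\int_x^1\Big(1-\frac xk\Big)^{-1/N}d\sigma_+(k),\qquad
\bar q(x)=\int_x^1\Big(1-\frac xk\Big)^{-1/N}d\sigma_-(k),
\eeq
in terms of two positive measures,
\beq\label{sigma}
\frac{d\sigma_\pm}{dk}=\frac{N}{2\pi\Gamma(1-\frac1N)}\lim_{\tau\to0}\Big(\frac{2\tau}{kP}\Big)^{1/N}\sum_X\delta\Big(k-1+\frac{P_X}P\Big)\,e^{-\tau\bar P_X/2}\,|\langle X|V_\mp|B\rangle|^2 .
\eeq
For $k>0$ the state $X$ has less momentum than the baryon, so no disconnected terms appear.

The hidden charge relates the two measures because
\beq\label{comm}
[Q,V_+]=0 .
\eeq
In the conformal limit this holds because $\cJ(w)V_+(0)=O(w^2)$ has no pole. A correction of order $\mu^r$, $r\ge1$, would multiply a field of left weight $\frac1{2N}-r(1-\frac1{2N})$. This weight is negative for $N\ge2$, and there is no such field. So (\ref{comm}) is exact. Together with (\ref{Qaction}) it gives
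\beq\label{ward}
V_+|B(\theta)\rangle=\frac{1}{\lambda(P)}\,Q\,V_+|\bar B(\theta)\rangle .
\eeq

Let $\Pi$ project onto states of total momenta $P_X$ and $\bar P_X$. It commutes with $Q$. On states whose particles have momenta $p_i$, the triangle inequality gives
\beq
\|Q\|\le\sum_i\lambda(p_i)\le\lambda(P_X),
\eeq
since $\sum_ip_i^{2N-1}\le(\sum_ip_i)^{2N-1}$. Therefore
\beq
\|\Pi V_+|B\rangle\|^2\le\Big(\frac{P_X}P\Big)^{4N-2}\|\Pi V_+|\bar B\rangle\|^2=\Big(\frac{P_X}P\Big)^{4N-2}\|\Pi V_-|B\rangle\|^2 ,
\eeq
where the last step is charge conjugation. This holds for every $\bar P_X$, and hence for every $\tau$ in (\ref{sigma}). We conclude that
\beq\label{measure}
d\sigma_-(k)\le(1-k)^{4N-2}\,d\sigma_+(k).
\eeq
In (\ref{spec}) only $k>x$ contributes, and (\ref{R1}) follows. In particular,
\beq
\Delta q(x)\ge\big[1-(1-x)^{4N-2}\big]\,q(x)\ge0 .
\eeq
No explicit form factor has been used so far.

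\subsection{Small $x$}

By (\ref{spec}), $q(0)$ and $\bar q(0)$ are the total weights of $\sigma_+$ and $\sigma_-$. (The limit $x\to0$ may be read as an average over a shrinking interval.) The sum rules (\ref{sumrules}) become
\beq\label{mom}
\int k\,d\nu=N-1,\qquad\int k^2\,(d\sigma_++d\sigma_-)=\frac{(N-1)(2N-1)}{N^2},
\eeq
where $d\nu=d\sigma_+-d\sigma_-$. By (\ref{measure}) the measure $\nu$ is positive, so the Cauchy--Schwarz inequality applies:
\beq
(N-1)^2\le\int d\nu\int k^2d\nu\le\Delta q(0)\,\frac{(N-1)(2N-1)}{N^2}.
\eeq
This is the lower bound in (\ref{R2}).

For the upper bound we compute $q(0)+\bar q(0)$ in any hadron $H$. The connected part of (\ref{def}) equals $q(x)$ for $x>0$ and $-\bar q(-x)$ for $x<0$. Its jump at $x=0$ is the coefficient of $-1/(iz)$ in the nonoscillating tail of the matrix element. At large $|z|$ the hadron can overlap with only one of the two vertex operators in (\ref{bos}). By cluster decomposition, the connected part of their normalized product tends to $\langle H|V_++V_-|H\rangle_c/\cG_1$.

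This ratio follows from the Feynman--Hellmann theorem. The squared mass $M_H^2$ and the vacuum energy density $\mathcal E=-\frac14M^2\tan(\pi\xi/2)$ \cite{DdV} scale as the same power of $\mu$. The ratio is therefore $\partial_\mu M_H^2/\partial_\mu\mathcal E=M_H^2/\mathcal E$, and
\beq\label{intercept}
q(0)+\bar q(0)=\frac{2N}\pi\cot\frac{\pi\xi}2\;\frac{M_H^2}{M^2}.
\eeq
Setting $H=B$ completes (\ref{R2}). For $N=3$ the bounds are $3.6\le\Delta q(0)\le5.88$.

We can also locate the chirality in $x$. The function $k^2(1-k)^{4N-2}$ peaks at $k=1/2N$. Combining this with (\ref{spec}), (\ref{measure}), (\ref{intercept}) and $\cot y\le1/y$ gives
\beq
\int_0^1x\,\bar q\,dx=\frac{N^2}{(N-1)(2N-1)}\int k^2d\sigma_-\le\frac{N}{\pi^2(N-1)}\Big(1-\frac1{2N}\Big)^{4N-2}<0.037 .
\eeq
The last step uses the value at $N=2$, since both factors decrease with $N$. Thus $\Delta q/N$ is a probability density whose mean lies between $0.92/N$ and $1/N$. By Markov's inequality, at most a fraction $1/y$ of the chirality lies above $x=y/N$.

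\subsection{A fast baryon}

When $x\to1$, all of $X$ is slow compared with the baryon. We therefore need (\ref{FF}) in the limit where one rapidity is large. Take $n=0$ and $2r$ particles. Let the last one be a baryon with $\theta\to\infty$, and write its integration variable as $\gamma=\theta+\gamma'$. All contours are compact, so the limit can be taken inside the integrals.

By (\ref{Ghat}), $G(-\theta)\simeq\tilde g\,e^{N\theta/2}$ with some constant $\tilde g$. Equation (\ref{WG}) then gives $W(\pm\theta)\simeq\tilde g^{-2}e^{-N\theta}$ and $\bar G(-\theta)\simeq\tilde g^4e^{2N\theta}$. Each of the other $2r-1$ particles acquires the factor
\beq
G(\theta_i-\theta)\,W(\theta_i-\gamma)\simeq\tilde g^{-1}e^{N(\theta_i-\theta)/2-N\gamma'} ,
\eeq
and each of the other $r-1$ integrals acquires
\beq
W(\theta-\gamma_k)\,\bar G(\gamma_k-\gamma)\simeq\tilde g^{2}e^{N(\theta-\gamma_k)+2N\gamma'} .
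\eeq
The product of all these factors is
\beq
\tilde g^{-1}e^{-N\theta/2-N\gamma'}\prod_ie^{N\theta_i/2}\prod_ke^{-N\gamma_k}.
\eeq
The prefactor is independent of $r$, so the $\gamma'$ integral is the same number for all states. The two products shift $j$ to $j+N/2$ in what remains of (\ref{FF}), which is then the form factor of $\cO^1_{j+N/2}$. The convergence is locally uniform in the $\theta_i$, so it survives crossing and taking residues. For $j=-1$ we obtain
\beq\label{fact}
\langle X|V_-|B(\theta)\rangle\simeq K\,e^{-(N/2-1)\theta}\,\langle X|\cO|0\rangle,\qquad\cO\equiv\cO^1_{N/2-1},
\eeq
with $K$ independent of $X$. This is a charged version of the cluster property of form factors \cite{Smirnov,DSC}. A related property is known in the complex sinh-Gordon model \cite{LP}.

To find $K$, take $X$ to be a single baryon. At large $u$, eq.~(\ref{el}) for $V_-$ tends to $A\,e^{-(N/2-1)u}$, where
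\beq\label{A}
A=\frac{4\kappa}\xi\cot\frac{\pi\xi}2 .
\eeq
Hence $|K|^2=A^2\cG_1^2/Z_1$, with $Z_1=Z_1(N/2-1)$. The appendix shows that $Z_1=A\,\cG_1\cG_{N-1}$, so
\beq\label{K}
|K|^2=A\,\cG_1/\cG_{N-1}.
\eeq

\subsection{Large $x$}

We now insert (\ref{fact}) in (\ref{sigma}). As is usual in applications of the cluster property \cite{DSC}, we assume that the large-rapidity limit may be taken under the sum over $X$. The sum then rebuilds a vacuum two-point function, and $\tau\to0$ selects its conformal limit. All intermediate states are summed in this way.

Suppose in general that $\langle X|V_\mp|H\rangle\simeq\mathcal K\langle X|\Phi|0\rangle$, where $\langle\Phi^\dagger\Phi\rangle\to R\,(2iz)^{-2h}\tau^{-1/N}$. By (\ref{FT}), the spectral density of $\Phi$ in $P_X$ is $R\,2^{-2h}P_X^{2h-1}/\Gamma(2h)$ times $\tau^{-1/N}$. The integral (\ref{spec}) is a beta function, and the distribution tends to
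\beq\label{master}
\frac{N}{2\pi}\,\frac{R\,|\mathcal K|^2}{\Gamma(s+1)}\Big[\frac{(1-x)P}2\Big]^{s},\qquad s=2h-\frac1N .
\eeq

For quarks, $\Phi=\cO$ has $2h=(N-1)^2/N$ and $2\bar h=1/N$. Thus $R=1$ and $s=N-2$, and the powers of $e^\theta$ cancel. With (\ref{K}) and the ratio $\cG_{N-1}/\cG_1$ from the appendix, we find
\beq\label{CN}
\boxed{\;C_N=\frac{N\,A\,\rho^{\,N-2}}{2\pi\,(N-2)!}\prod_{j=1}^{N-2}\frac1{r_j}\;},\qquad
\rho=\frac{\Gamma(\frac\xi2)}{\sqrt\pi\,\Gamma(\frac{1+\xi}2)},
\eeq
where
\beq\label{rj}
r_j=\frac{\Gamma(1-y_j)}{\Gamma(1+y_j)}\,\frac{\Gamma(\frac{1-w_j}2)\,\Gamma(1+\frac{w_j}2)}{\Gamma(\frac{1+w_j}2)\,\Gamma(1-\frac{w_j}2)},\qquad
y_j=\frac{2j+1}{2N},\qquad w_j=\frac{2j+1}{2N-1}.
\eeq

For antiquarks one would expect $\Phi=\cO^1_{N/2+1}$ and $s=N+2$. This is the counting rule \cite{BB} for $N+1$ spectator quarks, with one derivative required by the Pauli principle. The hidden charge removes this term. Combining (\ref{ward}) with the charge conjugate of (\ref{fact}) gives
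\beq
\langle X|V_+|B(\theta)\rangle\simeq\frac{K\,e^{-(N/2-1)\theta}}{\lambda(P)}\,\langle X|\,Q\,\bar\cO\,|0\rangle,\qquad\bar\cO=\cO^{-1}_{1-N/2}.
\eeq
No further assumption is needed here, because $Q$ is bounded at fixed $P_X$. Since $Q|0\rangle=0$, the relevant field is
\beq
\Phi=\oint\frac{dw}{2\pi i}\,\cJ(w)\,\bar\cO(0).
\eeq
It receives no corrections in $\mu$, by the argument given below (\ref{comm}). Its right weight exceeds that of $\cO$ by $2N-1$, so $s=N-2+2(2N-1)=5N-4$.

The constant $R$ is a double residue of a free-field correlator. Placing $\bar\cO$ at $0$ and $\bar\cO^\dagger$ at $1$,
\beq
R_N=\Big|\mathop{\rm Res}_{w=0}\mathop{\rm Res}_{w'=1}\Big[\frac{w'(1-w)}{w(1-w')}\Big]^{2N-2}(w'-w)^{-4N}\Big| .
\eeq
In the variables $a=w/(1-w)$ and $a'=(1-w')/w'$, this is the coefficient of $(aa')^{2N-3}$ in
$[(1+a)(1+a')]^{4N-2}(1-aa')^{-4N}$. That is,
\beq
R_N=\sum_{l=0}^{2N-3}\binom{4N-1+l}{l}\binom{4N-2}{2N-3-l}^2 .
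\eeq
The appendix gives $\lambda(P)=(NP/\rho)^{2N-1}/(2N-1)!$. Equation (\ref{master}) then yields
\beq\label{CbarN}
\boxed{\;\bar C_N=C_N\,R_N\,\frac{(N-2)!\,[(2N-1)!]^2}{(5N-4)!}\Big(\frac\rho{2N}\Big)^{4N-2}\;}.
\eeq
This completes (\ref{R3}). The ratio $\bar q/q$ vanishes exactly as $(1-x)^{4N-2}$, so the exponent in (\ref{R1}) cannot be raised.

With $R_2=44$ and $R_3=46864$, the formulas give
\begin{align}
N=2:&\qquad q\simeq1.34, &\bar q&\simeq0.112\,(1-x)^6,\\
N=3:&\qquad q\simeq1.66\,(1-x), &\bar q&\simeq0.171\,(1-x)^{11}.
\end{align}
The valence formula of \cite{HBP,ZZ} has the same quark exponent, but its coefficients are $2$ and $6$. At $m=0$ the constant wave function is one of infinitely many degenerate states. A small quark mass selects a different one.

\subsection{Mesons and consistency checks}

Mesons are eigenstates of charge conjugation, so their $\Delta q$ vanishes at all $x$. Their parton densities do not vanish at small $x$, by (\ref{intercept}). For the lightest meson $\pi$, the ordinary cluster property gives $\Phi=V_-$ and $\mathcal K=\langle0|V_-|\pi\rangle/\cG_1$. This one-particle form factor is known \cite{Luk}. Equations (\ref{intercept}) and (\ref{master}) then give
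\beq\label{pion}
q_\pi(0)=\frac{2N}\pi\sin\pi\xi,\qquad
q_\pi(1)=\frac{4N}\pi\cos^2\frac{\pi\xi}2\,\sin\frac{\pi\xi}2\;e^{-\mathcal I(\pi\xi)/\pi},\qquad \mathcal I(v)=\int_0^v\frac{t\,dt}{\sin t}.
\eeq
Both tend to $1$ at large $N$, as required by the constant wave function of the 't~Hooft pion.

For $N=2$ the states $B$, $\pi$ and $\bar B$ form a triplet of the Pauli--G\"ursey symmetry, under which $q+\bar q$ is invariant. This requires $C_2=2q_\pi(1)$. Equations (\ref{CN}) and (\ref{kprod}) give $C_2=\frac6\pi e^{-\mathcal I(\pi/3)/\pi}$, exactly twice the value (\ref{pion}). The check tests (\ref{fact}) and the normalization $Z_1$ against an independent form factor.

The antiquark coefficient must respect (\ref{measure}), although that bound was not used to compute it. As $k\to1$ our formulas give $d\sigma_-/d\sigma_+\simeq\eta_N(1-k)^{4N-2}$, with
\beq
\eta_N=\frac{\bar C_N}{C_N}\,\frac{(5N-4)!\;\Gamma(2h)}{(N-2)!\;\Gamma(2h+4N-2)},\qquad 2h=\frac{(N-1)^2}{N}.
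\eeq
The values $\eta_2\approx0.37$ and $\eta_3\approx0.46$ are indeed below one.

Finally, at large $N$ with $Nx$ fixed, the elastic term dominates (\ref{sigma}) \cite{GJ}. With $v=2Nk$, eq.~(\ref{el}) gives
\beq
d\sigma_\pm=\frac{8N^2}{\pi^4}\,\frac{v^2e^{\pm v}}{\sinh^2v}\,dv .
\eeq
These measures reproduce (\ref{mom}) and (\ref{intercept}), and they saturate (\ref{measure}). They give $\Delta q(0)=56\zeta(3)N^2/\pi^4\approx0.69N^2$, between the limits $0.5N^2$ and $0.81N^2$ of (\ref{R2}).

\section{Discussion}\label{sec:disc}

The contrast between baryons and mesons proposed in \cite{FFK} holds at every $N$. The chirality density of a baryon is nonnegative, is of order $N^2$ at $x\to0$, and has mean momentum fraction close to $1/N$. That of a meson is zero. The total parton density at small $x$, on the other hand, depends only on the hadron mass. Topology shows most directly at large $x$. The partons left behind by the struck quark must carry the baryon number, and this turns the constant $q_\pi(1)$ into the power $(1-x)^{N-2}$.

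The results rest on different inputs. The inequality (\ref{R1}) and the lower bound in (\ref{R2}) use only the sine-Gordon description of the chiral limit and the charge $Q$. The upper bound in (\ref{R2}) and the bound on the antiquark momentum also use cluster decomposition. The exponents in (\ref{R3}) use the exchange of a large-rapidity limit with the sum over states, which is standard in the form factor approach but which we have not proved. The coefficients use in addition the normalizations $Z_n(j)$, which were conjectured and tested in \cite{LZ97,LZ01}. We have not obtained the full $x$ dependence at finite $N$.

The charge $Q$ is a symmetry of the chiral limit only. At finite $m/g$ we expect the term $(1-x)^{N+2}$ to return with a coefficient that vanishes with $m$, and we do not expect the exponent $5N-4$ in four dimensions. Within QCD$_2$, eqs.~(\ref{R1})--(\ref{R3}) contain no free parameters. They can be tested by extending light-front truncation \cite{Anand} or tensor network calculations \cite{TN} to baryon distributions at small quark mass.

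\appendix

\section{Normalization constants}

Let $b=1+\xi=2N\xi$ and $d=j^2/N+n^2N/4$. The normalization proposed in eq.~(3.1) of \cite{LZ01} is
\begin{multline}\label{Z}
\sqrt{Z_n(j)}=\Big(\frac8\xi\Big)^{n/4}\mathcal C_1^{\,n(1-n)/2}\,\kappa^{\,n(2-n)/2}\Big(\frac{bM}{2\rho}\Big)^{d}\\
\times\exp\int_0^\infty\frac{dt}t\Big[\frac{e^{-nbt}\cosh4\xi jt-1}{4\sinh\xi t\,\sinh bt\,\cosh t}+\frac n{4\sinh\xi t}-d\,e^{-2t}\Big].
\end{multline}
For $n=0$ it reduces to $\cG_j$ \cite{LZ97}. We have eliminated the constant $\mathcal C_2$ of \cite{LZ01} through $(\xi\mathcal C_2/16)^{1/4}=\mathcal C_1\kappa$, which follows from (\ref{WG}) and the asymptotic form of $W$ given there. We will use Malmst\'en's formula in the form
\beq\label{Malm}
\int_0^\infty\frac{dt}t\Big[\frac{e^{-st}}{2\sinh at}-\frac1{2at}+\frac s{2a}e^{-2t}\Big]=\ln\frac{a^{s/2a}\,\Gamma(\frac12+\frac s{2a})}{\sqrt{2\pi}} .
\eeq

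\emph{Expectation values.} In $\ln(\cG_{j+1}/\cG_j)$ the bracket in (\ref{Z}) becomes
\beq
(\coth bt-\tanh t)\sinh2w_jt-2y_je^{-2t}.
\eeq
Equation (\ref{Malm}) gives $\cG_{j+1}/\cG_j=(M/2\rho)^{2y_j}r_j$, with $r_j$ as in (\ref{rj}). Therefore
\beq
\frac{\cG_{N-1}}{\cG_1}=\Big(\frac M{2\rho}\Big)^{N-2}\prod_{j=1}^{N-2}r_j .
\eeq

\emph{The constant $Z_1$.} For $j=N/2-1$ we have $4\xi j=1-3\xi$. In the ratio of $Z_1$ to $\cG_{j+N/2}\,\cG_{j-N/2}$ the terms containing $d$ cancel, leaving
\beq
\frac{Z_1}{\cG_1\cG_{N-1}}=\kappa\sqrt{\frac8\xi}\,\exp\int_0^\infty\frac{dt}t\,\frac{\cosh t-\cosh(1-3\xi)t}{2\sinh\xi t\,\cosh t}.
\eeq
The last fraction equals
\beq
\frac12\Big(\tanh t-\tanh\frac{\xi t}2\Big)+\frac{\sinh(1-2\xi)t}{\cosh t}.
\eeq
The first term is a Frullani integral and contributes $\frac12\ln(2/\xi)$. The second contributes $\ln\cot(\pi\xi/2)$. The ratio is thus equal to $A$ of eq.~(\ref{A}).

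\emph{The eigenvalue $\lambda$.} On a light front $Q=\pi^{-1}\int dz\,\cJ$. Crossing the two-particle form factor (\ref{FF}) of $\cJ$ then gives
\beq
\lambda(P)=\frac{\mathcal C_1\sqrt{Z_2(N)}\;e^{2N\theta}}{\pi P}.
\eeq
For $n=2$ and $j=N$ the bracket in (\ref{Z}) is
\beq
-\frac12e^{-2bt}(\coth\xi t+\tanh t)+\frac1{2\sinh\xi t}-2Ne^{-2t}.
\eeq
By (\ref{Malm}), the terms without $\tanh t$ contribute the factor $\sqrt\pi\,\xi^{-2N}/[\sqrt{2N}\,\Gamma(2N)]$. The term with $\tanh t$ contributes $\sqrt{2/b}\;\Gamma(1+\frac\xi2)/\Gamma(\frac b2)$. Collecting factors,
\beq
\lambda(P)=\frac{(NP/\rho)^{2N-1}}{(2N-1)!}.
\eeq
At $N=1$ this gives $\lambda=P$, the correct value for the free-fermion current $\cJ=\psi^\dagger\partial_w\psi^\dagger$.

\emph{The constant $\kappa$.} For $\xi=1/(2N-1)$,
\beq
f(t)=\sum_{l=1}^{N-1}\frac{\cosh(2l-1)\xi t}{\sinh t\,\cosh^2t}.
\eeq
With $v=\pi(1-\alpha)/2$, one has
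\beq
\int_0^\infty\frac{dt}t\Big[\frac{\cosh\alpha t}{\sinh t\,\cosh^2t}-\frac1t\Big]=-2\ln\Big(2\cos\frac v2\Big)-\frac2\pi\,\mathcal I(v).
\eeq
This follows by writing $1/(\sinh t\cosh^2t)=1/\sinh t-\sinh t/\cosh^2t$ and differentiating the second integral with respect to $\alpha$. Equation (\ref{kappa}) becomes
\beq\label{kprod}
\kappa=\frac12\prod_{l=1}^{N-1}\frac{e^{-\mathcal I(\pi\xi l)/\pi}}{2\cos(\pi\xi l/2)} .
\eeq

\end{document}
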